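\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Tree}{Tree}

\begin{document}

\title{Average Gromov hyperbolicity and a tree of integer vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gromov hyperbolicity, ultrametricity, tree approximation, exchangeability}
\subjclass[2020]{53C23, 60C05, 60G09}

\begin{abstract}
Chatterjee and Sloman proved that a bounded similarity function on a probability space is close in mean to the Gromov product of a tree exactly when its average hyperbolicity is small. Their proof rests on Szemer\'edi's regularity lemma. A later proof, due to Yim, clusters the space at many thresholds and then reconciles the clusterings. We give a proof of about a page in which the tree is written down in advance. Its nodes are integer vectors, and each point is hung from the vector of its rounded similarities to a random sample. By a further argument, which the short proof does not need, we bound the error by a multiple of the square root of the average hyperbolicity. This order is optimal, and it answers a question of Yim.
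\end{abstract}

\maketitle

\section{Gromov hyperbolicity}
Fix a base point $w$ in a metric space $(S,d)$. The quantity
\[
(x,y)_w := \tfrac12\bigl(d(x,w)+d(y,w)-d(x,y)\bigr)
\]
is the {\it Gromov product} of $x$ and $y$. In a tree rooted at $w$, it is the depth at which the paths from the root to $x$ and to $y$ separate. Following Gromov~\cite{gromov87}, one calls the space $\delta$-hyperbolic with base point $w$ if
\begin{equation}\label{threepoint}
(x,y)_w\ge \min\{(x,z)_w,(y,z)_w\}-\delta \quad\text{for all } x,y,z\in S.
\end{equation}
Trees satisfy this with $\delta=0$. In the other direction, a finite $\delta$-hyperbolic space can be mapped into a real tree so that distances change by $O(\delta\log|S|)$; see~\cite{ghys90}.

Chatterjee and Sloman~\cite{cs21} studied spaces in which \eqref{threepoint} holds only on average over random triples. They showed that such a space is still close to a tree on average, with an error that does not grow with $|S|$, and used this to construct hierarchies of pure states in spin glasses. Their proof goes through a vertex-weighted regularity lemma, and they asked whether it could be avoided. For finite spaces, Yim and Gilbert~\cite{yg23} obtained an explicit bound on the mean error, but it carries a factor of order $|S|$. Yim~\cite{yim26} recently answered the question in general, with an error of the order of the cube root of the average hyperbolicity.

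The purpose of this paper is to give a simpler proof of the Chatterjee--Sloman theorem. It uses one observation about truncating integer vectors and one union bound, and it works directly on an arbitrary probability space. Afterwards we show that the cube root can be improved to a square root.

\section{Main result}
We work in the setting of \cite{cs21}. Let $(S,\mf,\P)$ be a probability space and let $b>0$. (In \cite{cs21}, $\mf$ is countably generated; we will not need this.) A {\it similarity function} is a symmetric measurable map $s:S\times S\to[0,b]$. Throughout, $X,Y,Z,Z_1,Z_2,\ldots$ are independent points with law $\P$.

\begin{defn}
The average hyperbolicity of $s$ is $\Hyp(s):=\E\Delta_s(X,Y,Z)$, where
\[
\Delta_s(x,y,z):=\bigl(\min\{s(x,z),s(y,z)\}-s(x,y)\bigr)_+.
\]
\end{defn}

From now on, trees are graphs with the graph distance. The leaves of a rooted tree are its nodes of degree one, the root excepted.

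\begin{defn}
A rooted tree $T$ is compatible with $(S,\mf)$ if its set of leaves is $S$, it has finitely many other nodes, and the leaves below each of those nodes form a measurable set.
\end{defn}

\begin{defn}\label{treedef}
The tree-likeness of $s$ is
\[
\Tree(s):=\inf_{T,\alpha}\E|s(X,Y)-\alpha(X,Y)_r|,
\]
where $\alpha\ge0$, $T$ is a compatible tree, and $r$ is the root of $T$.
\end{defn}

As noted in \cite{yim26}, the function $(x,y)_r$ is measurable only if the diagonal of $S\times S$ is. If the diagonal is not measurable, read $\E$ in Definition~\ref{treedef} as an outer expectation. Our inequalities involving $(x,y)_r$ hold pointwise, so the proofs are unaffected.

The following is the main theorem of \cite{cs21}, with explicit bounds.

\begin{thm}\label{main}
For every similarity function $s:S\times S\to[0,b]$ and every integer $n\ge1$,
\begin{equation}\label{mainbd}
\frac13\Hyp(s)\le \Tree(s)\le \frac{3b}{n}+3n^2\Hyp(s).
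\end{equation}
Consequently, for each $\ep>0$ there is a $\delta>0$, depending only on $\ep$ and $b$, such that $\Hyp(s)<\delta$ implies $\Tree(s)<\ep$, and $\Tree(s)<\delta$ implies $\Hyp(s)<\ep$.
\end{thm}

The last assertion follows from \eqref{mainbd} on taking $n=\lceil 6b/\ep\rceil$ and $\delta=\ep/(6n^2)$. The inequalities \eqref{mainbd} are proved from scratch in Sections \ref{vecsec}--\ref{endsec}.

The closest earlier proof, and the simplest that we know of, is Yim's~\cite{yim26}. It takes a shifted grid of thresholds and a Poisson sample of pivots. At each threshold it assigns every point to its first neighboring pivot, in the manner of Ailon, Charikar and Newman~\cite{acn08}. The resulting clusterings are not nested, so they are replaced by successive common refinements. The error at each level is then bounded in three cases, and the levels are summed by a layer-cake formula.

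We share three ingredients with that proof: a random sample, a shifted grid, and a union bound over triangles containing a sample point. Classifying points by their distances to a sample is an older idea, used by Parnas and Ron~\cite{pr03} to test ultrametrics. The simplification comes from Lemma~\ref{veclmm}. It provides one fixed tree from which the rounded similarity of a typical pair can be read off exactly. This removes the clustering procedure, the refinement step and the whole level-by-level analysis.

A suitable choice of $n$ in \eqref{mainbd} gives $\Tree(s)\le 9(b^2\Hyp(s))^{1/3}$, which is Yim's bound with $9$ in place of $(63/e)^{1/3}$. Yim asked whether the exponent can be raised to $1/2$ \cite[Section 5]{yim26}. Our second result shows that it can.

\begin{thm}\label{sharp}
For every similarity function $s:S\times S\to[0,b]$,
\[
\Tree(s)\le 8\sqrt{b\Hyp(s)}.
\]
\end{thm}

This is optimal up to the constant, as a discrete form of an example in \cite{yim26} shows. Split $2m$ equally likely points into pairs $\{x,x'\}$. Let $s(x,x')=b$, and let $s=0$ elsewhere, including on the diagonal. Then $\Hyp(s)=b/(2m)^2$. Every tree has $(x,x)_r\ge(x,x')_r$, so the errors at $(x,x)$ and $(x,x')$ add up to at least $b$. Hence $\Tree(s)\ge b/(2m)=\sqrt{b\Hyp(s)}$.

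Theorem \ref{sharp} is proved in Sections \ref{tokensec} and \ref{lastsec}. These sections play no part in the proof of Theorem \ref{main}.

\section{A tree of integer vectors}\label{vecsec}
Let $V:=\{0,1,\ldots,n\}^n$, and for $v\in V$ let $|v|:=\max_i v_i$. Write $v\wedge w$ for the coordinatewise minimum of two vectors, and $v\wedge k$ for the vector with coordinates $\min\{v_i,k\}$. Declare the parent of each $v\ne0$ to be $v\wedge(|v|-1)$. This makes $V$ a tree with root $0$ (Figure~\ref{vecfig}). The node $v$ has depth $|v|$, and its ancestors, including $v$ itself, are its truncations $v\wedge k$, $k=0,1,2,\ldots$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=1.5, yscale=0.9]
\node (r) at (0,0) {$(0,0)$};
\node (a) at (-2,-1) {$(1,0)$};
\node (b) at (0,-1) {$(1,1)$};
\node (c) at (2,-1) {$(0,1)$};
\node (a1) at (-2,-2) {$(2,0)$};
\node (b1) at (-1,-2) {$(2,1)$};
\node (b2) at (0,-2) {$(2,2)$};
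\node (b3) at (1,-2) {$(1,2)$};
\node (c1) at (2,-2) {$(0,2)$};
\draw (r)--(a) (r)--(b) (r)--(c) (a)--(a1) (c)--(c1);
\draw (b)--(b1) (b)--(b2) (b)--(b3);
\end{tikzpicture}
\caption{The tree $V$ for $n=2$.\label{vecfig}}
\end{center}
\end{figure}

Call a triple of numbers {\it balanced} if its minimum is attained at least twice.

\begin{lmm}\label{veclmm}
Let $v,w\in V$ and $k\in\{0,\ldots,|v|\}$. If $(k,v_i,w_i)$ is balanced for every $i$, then the deepest common ancestor of $v$ and $w$ has depth $k$.
\end{lmm}
\begin{proof}
All three pairs of entries of a balanced triple have the same minimum, so $v\wedge k=w\wedge k=v\wedge w$. This vector is a common ancestor of depth $k$. None is deeper, because every common ancestor is coordinatewise at most $v\wedge w$.
\end{proof}

\section{Preliminary steps}
Both $\Hyp$ and $\Tree$ scale linearly with $s$, so we take $b=1$ from now on. For any real functions $s$ and $u$ on $S\times S$,
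\begin{equation}\label{lip}
|\Delta_s-\Delta_u|(x,y,z)\le |s-u|(x,y)+|s-u|(x,z)+|s-u|(y,z).
\end{equation}
If $u(x,y)=\alpha(x,y)_r$ comes from a tree, then $\Delta_u\equiv0$. Taking expectations in \eqref{lip} gives $\Hyp(s)\le3\Tree(s)$, which is the first inequality in \eqref{mainbd}.

\section{Constructing the tree}
Let $U$ be uniform on $[0,1)$ and independent of the random points. Define the rounded similarity $t$ and the {\it profile} $p(x)\in V$ of a point $x$ by
\[
t(x,y):=\lfloor ns(x,y)+U\rfloor,\qquad p(x):=\bigl(t(x,Z_1),\ldots,t(x,Z_n)\bigr).
\]
Attach each $x\in S$ as a leaf to the node $p(x)$, and discard the nodes of $V$ that have no point of $S$ below them. For each value of $(U,Z_1,\ldots,Z_n)$, this gives a compatible tree with root $r=0$, since $V$ is finite and $p$ is measurable.

Let $h(x,y)$ be the depth of the deepest common ancestor of $p(x)$ and $p(y)$. Then $(x,y)_r=h(x,y)+\1_{\{x=y\}}$. Since $|t-ns|\le1$, and both $t$ and $h$ take values in $[0,n]$,
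\begin{equation}\label{pointwise}
\Bigl|s(x,y)-\frac1n(x,y)_r\Bigr|\le \frac2n+\1_{\{h(x,y)\ne t(x,y)\}}.
\end{equation}

\section{Completing the proof of Theorem \ref{main}}\label{endsec}
Apply Lemma \ref{veclmm} with $v=p(X)$, $w=p(Y)$ and $k=t(X,Y)$. It shows that $h(X,Y)=t(X,Y)$ unless
\begin{enumerate}
\item[(a)] $t(X,Y)>t(X,Z_i)$ for all $i\le n$, or
\item[(b)] $(t(X,Y),t(X,Z_i),t(Y,Z_i))$ is unbalanced for some $i\le n$.
\end{enumerate}

The $n+1$ variables in (a) are exchangeable, and at most one of them can exceed all the others. So (a) has probability at most $1/(n+1)$.

For (b), note that if $a\le c$, then $\lfloor c+U\rfloor-\lfloor a+U\rfloor$ is a nonnegative integer with mean $c-a$, so it is nonzero with probability at most $c-a$. Since rounding is monotone, conditioning on $X,Y,Z$ gives
\[
\P\bigl(t(X,Y)<\min\{t(X,Z),t(Y,Z)\}\bigr)\le n\Hyp(s).
\]
In an unbalanced triple, one of the three entries is smaller than both others. Thus (b) is a union of $3n$ events of this form, and has probability at most $3n^2\Hyp(s)$.

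By Fubini's theorem, there is a value of $(U,Z_1,\ldots,Z_n)$ for which the probability over $X,Y$ that $h(X,Y)\ne t(X,Y)$ is at most $1/n+3n^2\Hyp(s)$. Using the corresponding tree in \eqref{pointwise}, we get $\Tree(s)\le 3/n+3n^2\Hyp(s)$. This proves Theorem \ref{main}. \qed

\section{The square-root bound for finite spaces}\label{tokensec}
One of the two factors of $n$ in the term $3n^2\Hyp(s)$ is the price of rounding. To prove Theorem~\ref{sharp} we use the sample in a way that involves no rounding. We treat finite spaces first.

\begin{thm}\label{finite}
Let $S$ be finite, let $\mf$ be its power set, and let $s:S\times S\to[0,1]$ be symmetric. For every $n\ge1$ there is a symmetric $u:S\times S\to[0,1]$ with $\Delta_u\equiv0$ and
\[
\E|s(X,Y)-u(X,Y)|\le \frac{3}{n+1}+5n\Hyp(s).
\]
\end{thm}

The proof uses the token process of Aldous, Lanoue and Salez \cite[Sections 2.4 and 2.5]{als15} (see also \cite{lanoue14}), with meetings scheduled by similarity rather than at random times. The exchangeability in Lemma \ref{exch} is theirs, as is the device of computing expectations from the lowest-numbered tokens. We prove what we need.

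List the two-element subsets of $S$ as $e_1,\ldots,e_L$, in such a way that their similarities satisfy $s_1\ge\cdots\ge s_L$. Put $s_0:=1$. Place tokens numbered $1,\ldots,n+2$ at the sites $Z_1,\ldots,Z_n,X,Y$, in this order. For $\ell=1,\ldots,L$, perform the following step:
\begin{quote}
{\it All tokens in $e_\ell$ move to the site of the lowest-numbered one among them.}
\end{quote}
Let $W_i^\ell$ be the site of token $i$ after $\ell$ steps. The process has two elementary properties.
\begin{enumerate}
\item[(P1)] A token is unaffected by higher-numbered tokens, and it moves only to join a lower-numbered one. Tokens at the same site stay together.
\item[(P2)] If two distinct sites are occupied after $\ell$ steps, they form a pair $e_m$ with $m>\ell$. Indeed, step $m$ leaves a site of $e_m$ empty, and empty sites stay empty. In particular, all tokens end at $Z_1$.
\end{enumerate}

\begin{lmm}\label{exch}
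For each $\ell$, the vector $W^\ell=(W_1^\ell,\ldots,W_{n+2}^\ell)$ is exchangeable.
\end{lmm}
\begin{proof}
This holds for $\ell=0$. Assume that it holds for $\ell-1$. Condition on the set $I$ of tokens lying in $e_\ell$ just before step $\ell$, and on the sites of all other tokens. The variables $W_i^{\ell-1}$, $i\in I$, are conditionally exchangeable, so they have the same conditional law. The law of $W^\ell$ is therefore unchanged if, when $I$ is nonempty, its tokens follow a uniformly chosen member of $I$ instead of the lowest one. This modified rule treats all tokens alike, so it preserves exchangeability.
\end{proof}

For distinct tokens $i,j,k$, define
\[
D_{ijk}:=\sum_{\ell=1}^L f_\ell(W_i^{\ell-1},W_j^{\ell-1},W_k^{\ell-1}),
\]
where $f_\ell(x,y,z):=|s(x,z)-s(y,z)|$ if $\{x,y\}=e_\ell$ and $z\notin e_\ell$, and $f_\ell(x,y,z):=0$ otherwise. Also, let $A_{ij}^\ell$ be the event that just before step $\ell$, tokens $i$ and $j$ are at the two different sites of $e_\ell$ and no other token is in $e_\ell$. Put $A_{ij}:=\bigcup_\ell A_{ij}^\ell$.

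\begin{lmm}\label{tokenbd}
For distinct $i,j,k$, we have $\E D_{ijk}\le2\Hyp(s)$ and $\P(A_{ij})\le 1/(n+1)$.
\end{lmm}
\begin{proof}
Applying Lemma \ref{exch} to each summand gives $\E D_{ijk}=\E D_{123}$. Let $x,y,z$ be the initial sites of tokens $1,2,3$, and suppose that the $\ell$th summand of $D_{123}$ is nonzero. Then these tokens are at distinct sites after $\ell-1$ steps, so by (P1) none of them has moved. Hence $e_\ell=\{x,y\}$, which determines $\ell$. By (P2), $s(x,y)\ge\max\{s(x,z),s(y,z)\}$, and therefore
\[
D_{123}=|s(x,z)-s(y,z)|=\Delta_s(x,z,y)+\Delta_s(y,z,x).
\]
So the right side bounds $D_{123}$ in all cases. Its mean is $2\Hyp(s)$, since the initial sites are i.i.d.

Next, fix $i$. On $A_{ij}^\ell$, token $i$ is alone until step $\ell$, and then has $j$ as its only companion. These events are thus disjoint as $(j,\ell)$ varies. By Lemma~\ref{exch}, $\P(A_{ij}^\ell)$ is the same for all $n+1$ choices of $j$. Hence $(n+1)\P(A_{ij})\le1$.
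\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Given $Z_1,\ldots,Z_n$, let $\phi_\ell(x)$ be the site that token $n+1$ would occupy after $\ell$ steps if it started at $x$. Let $m(x,y)$ be the least $\ell\ge0$ with $\phi_\ell(x)=\phi_\ell(y)$, which exists by (P2). Two such trajectories agree forever once they meet, so $m(x,y)\le\max\{m(x,z),m(y,z)\}$. Define
\[
g(x):=\max_{j\le n}s(x,Z_j),\qquad u(x,y):=\min\{s_{m(x,y)},\,g(x),\,g(y)\}.
\]
Then $u$ is symmetric and depends only on $Z_1,\ldots,Z_n$. Since $s_\ell$ is nonincreasing in $\ell$, we have $\Delta_u\equiv0$.

Let $B$ be the union of the three events $A_{n+1,n+2}$, $\{s(X,Y)>g(X)\}$ and $\{s(X,Y)>g(Y)\}$. By Lemma \ref{tokenbd} and the argument for (a) in Section~\ref{endsec}, $\P(B)\le3/(n+1)$. We claim that outside $B$,
\begin{equation}\label{claim}
|s-u|(X,Y)\le\sum_{j=1}^n\bigl(D_{n+1,j,n+2}+D_{n+2,j,n+1}+\Delta_s(X,Y,Z_j)\bigr).
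\end{equation}

If $X=Y$, the left side equals $g(X)-s(X,X)=\max_j\Delta_s(X,X,Z_j)$, so \eqref{claim} holds.

Suppose that $X\ne Y$, and let $\tau$ be the step at which tokens $n+1$ and $n+2$ meet. At each step $\ell<\tau$, at most one of them is in $e_\ell$, so neither affects the other. Their sites are therefore $\phi_\ell(X)$ and $\phi_\ell(Y)$ for all $\ell<\tau$. Just before step $\tau$, they occupy the two sites of $e_\tau$. Since $A_{n+1,n+2}$ fails, one of the first $n$ tokens is also in $e_\tau$, so $\phi_\tau(X)=\phi_\tau(Y)$. Thus $m(X,Y)=\tau$. As $g(X)$ and $g(Y)$ are at least $s(X,Y)$, it follows that
\[
|s-u|(X,Y)\le|s(X,Y)-s_\tau|.
\]
Now follow $s(W_{n+1}^\ell,W_{n+2}^\ell)$ as $\ell$ runs from $0$ to $\tau-1$. It starts at $s(X,Y)$ and ends at $s_\tau$. It changes at step $\ell$ only if one of the two tokens crosses $e_\ell$ to join some token $j\le n$, while the other lies outside $e_\ell$. The size of this change is the $\ell$th summand of $D_{n+1,j,n+2}$ or of $D_{n+2,j,n+1}$. The triangle inequality now gives \eqref{claim}.

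On $B$ we use $|s-u|\le1$. By \eqref{claim} and Lemma \ref{tokenbd}, the mean of $|s-u|(X,Y)$ over all $n+2$ points is at most $3/(n+1)+5n\Hyp(s)$. Some value of $(Z_1,\ldots,Z_n)$ does at least as well as this average.
\end{proof}

\section{From Theorem \ref{finite} to Theorem \ref{sharp}}\label{lastsec}
Let $(S,\mf,\P)$ be arbitrary again, write $\|\cdot\|$ for the norm of $L^1(\P\otimes\P)$, and take $\eta>0$. Linear combinations of indicators of measurable rectangles are dense in this space. Symmetrizing and truncating one of them, we obtain a finite measurable partition of $S$ and a similarity function $s':S\times S\to[0,1]$, constant on products of cells, with $\|s-s'\|\le\eta$. By \eqref{lip}, $\Hyp(s')\le\Hyp(s)+3\eta$.

Apply Theorem \ref{finite} to $s'$ on the finite set of cells, and regard the resulting $u$ as a similarity function on $S$. Since $\Hyp(u)=0$, Theorem \ref{main} gives $\Tree(u)=0$. Therefore
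\[
\Tree(s)\le\Tree(u)+\|s-u\|\le\eta+\frac{3}{n+1}+5n(\Hyp(s)+3\eta).
\]
Letting $\eta\to0$ shows that $\Tree(s)\le3/(n+1)+5n\Hyp(s)$ for every $n\ge1$. If $\Hyp(s)=0$, let $n\to\infty$. Otherwise take $n=\lfloor\Hyp(s)^{-1/2}\rfloor$, which is at least $1$ because $\Hyp(s)\le1$. This gives $\Tree(s)\le8\sqrt{\Hyp(s)}$, and Theorem~\ref{sharp} follows by rescaling. \qed

\begin{thebibliography}{9}

\bibitem{acn08}
N.~Ailon, M.~Charikar and A.~Newman (2008).
Aggregating inconsistent information: ranking and clustering.
{\it J. ACM} {\bf 55}, no.~5, 1--27.

\bibitem{als15}
D.~Aldous, D.~Lanoue and J.~Salez (2015).
The compulsive gambler process.
{\it Electron. J. Probab.} {\bf 20}. arXiv:1406.1214.

\bibitem{cs21}
S.~Chatterjee and L.~Sloman (2021).
Average Gromov hyperbolicity and the Parisi ansatz.
{\it Adv. Math.} {\bf 376}, 107417. arXiv:1907.03203.

\bibitem{ghys90}
\'E.~Ghys and P.~de la Harpe, editors (1990).
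{\it Sur les groupes hyperboliques d'apr\`es Mikhael Gromov.}
Birkh\"auser, Boston.

\bibitem{gromov87}
M.~Gromov (1987).
Hyperbolic groups.
In {\it Essays in group theory}, 75--263. Springer, New York.

\bibitem{lanoue14}
D.~Lanoue (2014).
The metric coalescent.
arXiv:1406.1131.

\bibitem{pr03}
M.~Parnas and D.~Ron (2003).
Testing metric properties.
{\it Inform. and Comput.} {\bf 187}, 155--195.

\bibitem{yim26}
J.-H.~Yim (2026).
A quantitative tree-likeness bound from average hyperbolicity.
arXiv:2609.18023.

\bibitem{yg23}
J.-H.~Yim and A.~C.~Gilbert (2023).
Fitting trees to $\ell_1$-hyperbolic distances.
{\it Advances in Neural Information Processing Systems} {\bf 36}. arXiv:2409.01010.

\end{thebibliography}

\end{document}
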